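\documentclass[11pt, a4paper]{article}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{xspace}

\newcommand{\etal}{\emph{et~al.}\xspace}
\DeclareMathOperator{\NVD}{NVD}
\DeclareMathOperator{\per}{per}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\title{Voronoi Diagrams of Presorted Sites\\
in Near-Linear Time and Constant Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a set $P$ of $n$ \emph{sites} in the plane, in general position and
with integer coordinates of $O(\log n)$ bits, stored in a read-only array.
With $O(s)$ words of workspace, the Voronoi diagram of $P$ can be reported in
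$O((n^2/s)\log s)$ time [Banyassady \etal, JoCG'18]. The quadratic behavior
is usually attributed to the hardness of sorting. However, no better bound
was known for sites that are already sorted, either by their coordinates or
along a space-filling curve.

We show that sorting is the only obstacle, provided that the right order is
used. If the sites are stored in \emph{Z-order} (Morton order), then the
Voronoi vertices and the Delaunay triangulation can be reported
deterministically in $O(n\log^6 n)$ time with $O(1)$ words of workspace. The
Voronoi edges, each with both of its endpoints, can be reported in
$O(n\log^8 n)$ time in the same space.

Coordinate orders are provably weaker. If the sites are given sorted both by
$x$ and by $y$, we achieve $O((n^{3/2}/\sqrt{s})\log^3 n)$ time, and every
algorithm with $S$ bits of workspace needs $\Omega(n^{3/2}/S)$ time. If they
are sorted by $x$ only, $\Omega(n^2/S)$ time is needed. Thus, for constant
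workspace, the optimal exponents for one coordinate order, two coordinate
orders, and the Z-order are $2$, $3/2$, and $1$.
\end{abstract}

\section{Introduction}

Large point sets are often sorted once, when they are stored, and read many
times afterwards. A common choice is the order along a space-filling curve,
which tends to keep nearby points together. Programs for Delaunay
triangulations exploit such spatial coherence to improve their use of
memory~\cite{AmentaChRo03,IsenburgLiShSn06}. It is natural to ask how much
memory a good input order can save in the worst case.

We study this question in the \emph{limited workspace model} of
Asano~\etal~\cite{AsanoMuRoWa11}; see~\cite{Survey} for a survey. The
benchmark problem of this model is sorting. To sort $n$ read-only items in
time $T$ with $S$ bits of workspace, one needs
$TS=\Omega(n^2)$~\cite{BorodinCo82,Beame91}, and this is tight for
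$\log n\le S\le n/\log n$~\cite{PagterRa98}. Many geometric problems have
similar trade-offs. For some of them, sorting accounts for the whole
difficulty: once the points are ordered by $x$-coordinate, their convex hull
and a triangulation can be found in $O(n\log n)$ time with $O(\log n)$
words~\cite{ChanCh07,KormanEtAl}. We are not aware of any such result for
Voronoi diagrams.

Our setting is as follows. The input is a set $P$ of $n$ \emph{sites} in a
read-only array with random access. We work on a word RAM with words of
$\Theta(\log n)$ bits. As in~\cite{BanyassadyEtAl}, an input item fits into
$O(1)$ words; we take the coordinates to be integers. An algorithm may use
$O(s)$ words of workspace, where $1\le s\le n$. It writes the features of the
nearest site Voronoi diagram $\NVD(P)$ to a write-only stream, each exactly
once and in any order. We distinguish two kinds of output. The
\emph{combinatorial diagram} lists each Voronoi vertex with its three sites
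and each Voronoi edge as a pair of sites; this amounts to the Delaunay
triangulation. The \emph{full diagram} also gives each edge together with its
endpoints.

\paragraph{Previous Work and Our Results.}
For sites in arbitrary order, Asano~\etal~\cite{AsanoMuRoWa11} compute
$\NVD(P)$ in $O(n^2)$ time with $O(1)$ words.
Korman~\etal~\cite{KormanEtAl} found a randomized trade-off, and
Banyassady~\etal~\cite{BanyassadyEtAl} obtained the deterministic bound
$O((n^2/s)\log s)$.

With linear workspace, the effect of presorting has been studied for a long
time~\cite{AggarwalGuSaSh89,ChewFo97}. The $x$-order alone does not break the
$\Omega(n\log n)$ bound~\cite{DjidjevLi95}, which led Korman~\etal to doubt
that it helps in limited workspace. Given both coordinate orders,
$O(n\sqrt{\log n})$ expected time suffices~\cite{HoogRoSpWu26}. Given a
compressed quadtree, linear time suffices~\cite{BuchinMu11,LofflerMu12}.
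These algorithms build structures of at least linear size. The work closest
to ours is that of Hudson~\cite{Hudson09}. He uses an array in Z-order as an
implicit quadtree to compute restricted Voronoi cells in polylogarithmic
time, but only for \emph{well-spaced} sites, where a cell depends on $O(1)$
nearby sites. Br\"onnimann~\etal~\cite{BronnimannChCh04} permute an arbitrary
set of sites so that the array supports fast nearest neighbor queries. Their
permutation encodes a search structure that has been computed for the
particular input, whereas the orders considered here are fixed in advance.

Our main result is that for sites in Z-order, the full diagram can be
reported in $n\log^{O(1)}n$ time with $O(1)$ words. It needs no assumption on
the spacing of the sites. In Section~\ref{sec:square}, we compute the part of
$\NVD(P)$ inside a square that is far from all sites. This part may still
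have $\Theta(n)$ vertices, and a small move of one site may change all of
them. We traverse it by a recursion whose entire stack fits into $O(\log n)$
bits. In Section~\ref{sec:z}, we show that the Z-order gives the access to
the sites that this recursion needs, and we assemble the diagram.

In Section~\ref{sec:two}, we consider sites that are given in both coordinate
orders, and we obtain the running time $O((n^{3/2}/\sqrt s)\log^3 n)$. In
Section~\ref{sec:lower}, we prove that $TS=\Omega(n^{3/2})$ in this case, and
that $TS=\Omega(n^2)$ for the $x$-order alone. The lower bounds hold for
randomized algorithms with arbitrary word operations. Hence, for constant or
polylogarithmic workspace, all three cases are settled up to logarithmic
factors. We also show that the Z-order does not help for convex hulls in
three dimensions, so our main result separates planar Voronoi diagrams from
the problem to which they are usually reduced.

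\section{Preliminaries and Notation}\label{sec:prelim}

We assume that $n\ge3$ and that $P$ is in \emph{general position}: it
contains neither three collinear nor four cocircular sites. The coordinates
lie in $[0,U)$, where $U=n^{O(1)}$ is a power of two. After scaling, they are
multiples of $256$. A rational number is \emph{short} if its numerator and
denominator have $O(\log n)$ bits. Arithmetic on short numbers takes constant
time and space. We write $d(c,P)$ for the distance from a point $c$ to its
nearest site, and we regard Voronoi cells and edges as closed sets.

A \emph{dyadic square} is a set $\sigma=[ir,(i+1)r)\times[jr,(j+1)r)$, where
$i,j$ are integers and the \emph{side} $r\ge1$ is a power of two. Its closure
is $\bar\sigma$. The \emph{Z-order} sorts points by the number obtained by
interleaving the bits of their coordinates. Two points can be compared with
$O(1)$ word operations~\cite{Chan02}, so binary search gives the following.

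\begin{fact}\label{fa:z}
If $P$ is stored in Z-order, then the sites in a dyadic square form a
contiguous subarray. It can be located in $O(\log n)$ time with $O(1)$ words.
\end{fact}

A triangle of sites has circumradius less than $2U^3$. Thus, all Voronoi
vertices lie in the interior of $[-4U^3,4U^3]^2$. We clip the diagram to this
box, which gives each unbounded edge an artificial endpoint. A \emph{flag} is
a triple $(p,q,v)$ such that $v$ is an endpoint of the clipped edge between
the cells of $p$ and $q$. If $v$ is a Voronoi vertex, we keep its third site
with the flag. We direct the edge so that the cell of $p$ is on its left. The
flag then tells us in constant time whether $v$ is the \emph{tail} or the
\emph{head}.

To report the combinatorial diagram, it suffices to enumerate every flag
once. Comparing sites lexicographically, we report the pair $p<q$ at the flag
$(p,q,v)$ in which $v$ is the tail. We report a vertex at the flag in which
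$p<q$ are the two smallest of its three sites.

As is customary with quadtrees, we treat each flag at its own scale. The
distance $\rho=|v-p|$ lies between $128$ and $8U^3$. The \emph{home} of the
flag is the dyadic square that contains $v$ and whose side $r$ satisfies
$64r\le\rho<128r$. Since $2\le r\le U^3$, there are $O(\log n)$ possible
sides. Let $\sigma$ be a dyadic square with such a side $r$ and with center
$m$. We call $\sigma$ \emph{active} if $63r\le d(m,P)\le129r$. A site is
\emph{relevant} for $\sigma$ if its cell meets $\bar\sigma$. The
\emph{window} $W(\sigma)$ is the union of the $265\times265$ dyadic squares
of side $r$ that have $\sigma$ in the middle.

\begin{fact}\label{fa:window}
The home of a flag is active. If $\sigma$ is active, then all its relevant
sites lie in $W(\sigma)$. If $P\cap W(\sigma)\subseteq P'\subseteq P$, then
$\NVD(P')$ and $\NVD(P)$ have the same flags with home $\sigma$.
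\end{fact}

Indeed, all points of $\bar\sigma$ are within distance $3r/4$ of $m$, the
window contains the disk of radius $132r$ around $m$, and whether $(p,q,v)$
is a flag depends only on the sites in the closed disk around $v$ through
$p$.

\section{A Constant Workspace Algorithm for One Square}\label{sec:square}

In this section, $\sigma$ is a fixed active square with side $r$ and center
$m$. We want to find the flags $(p,q,v)$ with $v\in\bar\sigma$.

We access the sites through a \emph{guide}, which consists of four lists.
Each entry of a list is a site or a \emph{blank}. The \emph{upper list}
contains distinct sites in order of non-decreasing $x$-coordinate. It must
include every relevant site in the \emph{upper sector}
$\{m+(x,y):|x|\le 5y/4\}$, and it may include any other sites. The
\emph{right}, \emph{lower}, and \emph{left lists} are defined by rotating
these conditions around $m$ by multiples of $90^\circ$. We denote the total
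length of the lists by $N=O(n)$. We assume that the entry at any given
position can be computed in time $\kappa$ with $O(1)$ words, and we call
$\kappa$ the \emph{access time}.

\paragraph{The ring.}
We add five auxiliary points. Let $\delta=n^{-C}$ for a large integer
constant $C$, and put
\[
 o=m+(\delta,\delta^5),\qquad R=\lfloor d(o,P)/r\rfloor,\qquad
 \lambda=\lceil (R+4)/\sqrt2\,\rceil .
\]
One scan of the guide gives $R$, and we have $R\ge62$ and $\lambda\ge47$. The
\emph{sentinels} $z_1,\dots,z_4$ are obtained from the points
$m+(\pm\lambda r,\pm\lambda r)$, taken clockwise from the upper left one, by
adding $\delta^{5^2},\dots,\delta^{5^9}$ to their eight coordinates.

The set $P\cup\{o,z_1,\dots,z_4\}$ is in general position. To see this,
consider an orientation or in-circle determinant that involves a new point.
It is a non-zero polynomial of degree at most $4$ in the ten offsets, with
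integer coefficients of size $n^{O(1)}$. Different monomials become different
powers of $\delta$, and for large $C$ the lowest power dominates.

For the rest of this section, we take $o$ as the origin and $r$ as the unit
of length. Each sentinel $z$ is within distance $1/5$ of one of the points
$(\pm\lambda,\pm\lambda)$, so $R+3<|z|<R+6$. The rays from $o$ through the
sentinels cut the plane into an upper, a right, a lower, and a left
\emph{cone}. A site $p$ in the upper cone has $|p_x|\le1.01\,p_y$ and
$|p|\ge62$. Hence $p_y>43$, and $p$ lies in the upper sector. The other cones
are symmetric.

The \emph{ring} is the cyclic sequence consisting of $z_1$, the upper list,
$z_2$, the right list, $z_3$, the lower list, $z_4$, and the left list, where
each site that is outside the cone of its list is treated as a blank. Let $G$
be the set of points in the ring. It contains every relevant site, and no
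point occurs in the ring twice.

\paragraph{A shrinking polygon.}
We describe the diagram by a shrinking process, much like the medial axis of
a convex polygon. For $p\in G$ and $Q\subseteq G$, define
\[
 f_p(c)=|c-p|^2-|c|^2=|p|^2-2\,c\cdot p,\qquad
 h_Q(c)=\min_{p\in Q}f_p(c),
\]
and let $K_Q(t)=\{c:h_Q(c)\ge t\}$. The function $h_Q$ is concave, and it
equals $f_p$ exactly on the cell of $p$ in $\NVD(Q)$. We say that $p\in Q$ is
\emph{alive} in $Q$ at $t$ if the line $f_p=t$ contributes an edge to the
convex polygon $K_Q(t)$, and \emph{dead} otherwise. Put $t_0=R^2-2R$.

\begin{lemma}\label{le:polygon}
Let $Q\subseteq G$ contain the sentinels, and let $t\ge t_0$ be such that
$K_Q(t)$ has interior points.
\begin{enumerate}
\item In a neighborhood of $\bar\sigma$, we have $h_G>t_0$, and $\NVD(G)$
agrees with $\NVD(P)$.
\item Every $c\in K_Q(t_0)$ satisfies $|c|<11$.
\item The clockwise order of the edges of $K_Q(t)$ is the order of the
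corresponding points in the ring.
\item A point that is alive in $Q$ at $t$ is alive in $Q$ at every
$t'\in[t_0,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $c\in\bar\sigma$, we have $|c|<1$, so $R-1<d(c,P)<R+2$, while all
sentinels are farther than $R+2$ from $c$. The sites that are missing from
$G$ have closed cells disjoint from $\bar\sigma$. Thus, the two diagrams
agree near $\bar\sigma$, and $h_G(c)>(R-1)^2-1=t_0$.

(ii) Every sentinel $z$ satisfies $2\,c\cdot z\le|z|^2-t_0<14R+36$. The
sentinel in the quadrant of $c$ satisfies
$c\cdot z\ge(\lambda-1/5)|c|\ge R|c|/\sqrt2$. Since $R\ge62$, this gives
$|c|<11$.

(iii) The edge of $p$ has outer normal $p$, so the edges are ordered like the
directions of their points from $o$. It therefore suffices to compare two
alive sites $p,q$ in the same cone, say the upper one. The function $f_p-f_q$
is non-positive on the edge of $p$ and non-negative on the edge of $q$, so it
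vanishes at some $c\in K_Q(t)$. Let $w=(p+q)/2$. The vector $\nu=w-c$ is
perpendicular to the line $pq$. Since $w_y>43$ and $|c|<11$, we have
$\nu_y>0$ and $\nu\cdot w\ge|w|(|w|-11)>0$. Hence, the line $pq$ is not
vertical and passes above $o$. Along such a line, the $x$-order is the
clockwise order around $o$.

(iv) The cell of $p$ in $\NVD(Q)$ contains the triangle spanned by $p$ and
its edge of $K_Q(t)$. Since $f_p(p)<0<t_0$, the line $f_p=t'$ meets this
triangle in a segment of positive length.
\end{proof}

It is important that (iii) holds for every $Q$. A site that is not relevant
can become alive when other sites are omitted, but even then it appears in
the correct order.

No two points of $G$ are collinear with $o$. Thus, the lines $f_p=t$ are
pairwise non-parallel, and $f_p$ is not constant along the bisector of $p$
and another point of $G$. In particular, $h_G$ attains its maximum $t^*>t_0$
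at a single point $c^*$, which is a vertex of $\NVD(G)$. We call the three
points that define $c^*$ the \emph{pivots}.

Next, we make the parameter $t$ discrete. A value $t$ is \emph{critical} if
$t=t_0$ or if three of the lines $f_p=t$, $p\in G$, are concurrent. The
critical values include $t^*$. They are rational, with denominators at most
some $B=n^{O(1)}$. Let $\eta$ be the largest power of $1/2$ below $1/(2B^2)$.
The \emph{times} are the odd multiples of $\eta$ between $t_0$ and $t^*$.
There are $n^{O(1)}$ times, none of them is critical, and any two critical
values in $[t_0,t^*]$ are separated by a time.

Let $F$ consist of the sentinels and the pivots. From now on, all sets $Q$
satisfy $F\subseteq Q\subseteq G$. Then $h_Q=h_G$ near $c^*$, so $h_Q$ also
has maximum $t^*$. Along the open segment from $c^*$ to a pivot $p$, the only
nearest point of $Q$ is $p$, and $h_Q$ falls from $t^*$ to below $t_0$. Thus,
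the pivots are alive at all times, and the ray from $c^*$ toward a pivot hits
the edge of that pivot.

\paragraph{Blocks and links.}
The pivots cut the ring into three \emph{arcs}, each of which begins and ends
with a pivot. We fix one arc, and we insert blanks before its last entry so
that its length is $2^L=O(N)$. For $0\le\ell<L$, we divide the arc into
\emph{blocks of level $\ell$}, each with $2^\ell$ consecutive positions. A
block also stands for the set of its points. A range of positions is alive if
it contains an alive point.

Let $p$ come before $q$ in the arc. We call $(p,q)$ a \emph{link} of $Q$ at
time $t$ if $p$ and $q$ are alive in $Q$ and no point between them is. By
Lemma~\ref{le:polygon}(iii), links correspond to vertices of $K_Q(t)$. Since
$t$ is not critical, we get the following criterion.

\begin{fact}\label{fa:link}
Let $p,q\in Q$, with $p$ before $q$ in the arc. Then $(p,q)$ is a link of $Q$
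at time $t$ if and only if the clockwise angle from $p$ to $q$ around $o$ is
less than $\pi$, and the point $c$ with $f_p(c)=f_q(c)=t$ satisfies
$f_z(c)\ge t$ for all $z\in Q$.
\end{fact}

Let $I\ne J$ be blocks of the same level. At any time, $Q$ has at most one
link with one point in $I$ and one in $J$. Let $\Lambda_Q(I,J)$ be the set of
times at which there is such a link. When we do not mention $Q$, we mean
$Q=G$.

\begin{lemma}\label{le:links}
Suppose that $Q$ and $Q'$ both contain $F\cup I\cup J$.
\begin{enumerate}
\item The set $\Lambda_Q(I,J)$ is an interval of times.
\item We have
$\Lambda_{Q\cup Q'}(I,J)=\Lambda_Q(I,J)\cap\Lambda_{Q'}(I,J)$. At these
times, $Q$, $Q'$, and $Q\cup Q'$ have the same link between $I$ and $J$.
\item At the last time, only the pivots are alive in $G$. If $(p,q)$ is a
link of $G$ at an earlier time, then $p$ or $q$ is still alive at the next
time.
\end{enumerate}
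\end{lemma}

\begin{proof}
(i) The link exists exactly if $I$ and $J$ are alive and the range between
them is not. Now apply Lemma~\ref{le:polygon}(iv).

(ii) By Fact~\ref{fa:link}, a link between $I$ and $J$ in any of the three
sets is also the unique such link of $F\cup I\cup J$. For this pair, the
criterion holds for $Q\cup Q'$ if and only if it holds for $Q$ and for $Q'$.

(iii) If $p$ is alive at the last time, then the maximum of $f_p$ on its cell
is a critical value beyond that time. This value must be $t^*$, so $p$ is a
pivot. For the second claim, note that at most one critical value $u$ lies
between two successive times. If both edges disappeared, they would shrink to
the same vertex $c$ of the polygon $K_G(u)$, which has interior points since
$u<t^*$. Then $p$, $q$, and the points of the two edges of $K_G(u)$ at $c$
would be cocircular.
\end{proof}

\begin{lemma}\label{le:search}
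With $O(1)$ words of workspace, we can find $c^*$ and the pivots in
$O(N\kappa\log^2n)$ time. If $Q$ consists of $F$ and $O(1)$ blocks of level
$\ell$, we can then find any interval $\Lambda_Q(I,J)$ in
$O(2^\ell\kappa\log^2n)$ time.
\end{lemma}

\begin{proof}
Let $g$ be a concave piecewise linear function of one variable that has short
breakpoints and tends to $-\infty$ in both directions. We can maximize $g$
with $O(\log n)$ evaluations. By binary search on a fine grid, we find the
first grid point after which $g$ does not increase. The leftmost maximizer is
a breakpoint within one grid step of this point, and we recover it exactly by
continued fractions. We apply this to $g(x)=\max_y h_G(x,y)$, and we evaluate
$g$ in the same way. This gives $c^*$ after $O(\log^2n)$ scans of the ring.

Now fix a time $t$. The point $c^*$ is in the interior of $K_Q(t)$, and one
scan of $Q$ finds the edge that is hit by a given ray from $c^*$. As the ray
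turns clockwise from the first pivot of the arc to the last one, it hits the
edges of the alive points of the arc in order. The vertices of $K_Q(t)$ have
short coordinates, so every edge subtends an angle of at least $n^{-O(1)}$ at
$c^*$. Thus, a binary search among $n^{O(1)}$ directions finds the first
alive point at or after a given position. This decides with $O(\log n)$ scans
whether a range is alive at time $t$. An outer binary search finds the last
time at which the range is alive. We do this for $I$, for $J$, and for the
range between them.
\end{proof}

\paragraph{The forest of darts.}
Two blocks $I,J$ of the same level are \emph{adjacent} if
$\Lambda(I,J)\ne\emptyset$. They then give two \emph{darts}, $I\to J$ and
$J\to I$. The \emph{source} of $I\to J$ is $I$, and its \emph{target} is $J$.
After the first time, a new pair of blocks becomes linked only when a block
between them dies. Hence, there are $O(2^{L-\ell})$ darts of level $\ell$.

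We sort the darts of each level by their sources. Among the darts with source
$I$, we first take those with a target before $I$, from the nearest to the
farthest target. This is the order in which their links appear over time. We
then take those with a target after $I$, from the farthest to the nearest
target. This is the reverse order of time.

We give each dart $I'\to J'$ of level at most $L-2$ a \emph{parent} on the
next higher level. If $I'$ and $J'$ are halves of different blocks $I$ and
$J$, the parent is $I\to J$. Otherwise, the dart joins the first half $I_1$
and the second half $I_2$ of a single block $I$, and we call it an
\emph{inner dart} of $I$. Both halves are alive at the first time, and $I$
contains at most one pivot. By Lemma~\ref{le:links}(iii), there is a first
time $\tau$ at which one half is dead, and the other half is still alive at
$\tau$. If $I_1$ is the dead half, let $J$ be the block before $I$ that is
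linked to $I$ at time $\tau$. If $I_2$ is the dead half, let $J$ be the
corresponding block after $I$. The block $J$ exists because the two ends of
the arc never die. Both inner darts of $I$ get the parent $I\to J$.

\begin{lemma}\label{le:forest}
\leavevmode
\begin{enumerate}
\item The dart $I\to J$ has the inner darts of $I$ as children if and only if
each half of $I$ is adjacent to some half of $J$.
\item The map from darts to their parents weakly preserves the order.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, let $J$ come before $I$. Suppose that the inner darts are
children of $I\to J$. Then $I_2$ is linked to a half of $J$ at time $\tau$.
At the preceding time, the first alive point $q$ of $I_1$ has a link $(p,q)$.
Since $q$ is dead at $\tau$, Lemma~\ref{le:links}(iii) shows that $p$ is
alive at $\tau$. Thus $p\in J$, and $I_1$ is also adjacent to a half of $J$.

Conversely, suppose that a point of $J$ is linked to $I_1$ at time $t$, and
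that a point of $J$ is linked to $I_2$ at time $t'$. At $t'$, the half $I_1$
is dead and $I_2$ is alive. Hence, both are alive at $t$, the half $I_1$ dies
first, and $t<\tau\le t'$. As $\Lambda(I,J)$ is an interval, it contains
$\tau$.

(ii) It suffices to consider the darts whose sources are the halves of one
block $I$. If only one half is ever alive, the claim is immediate. Otherwise,
suppose that $I_1$ dies first; the other case is the mirror image. In sorted
order, we see the darts from $I_1$ to earlier blocks, whose links occur
before $\tau$; then $I_1\to I_2$ and $I_2\to I_1$; then the darts from $I_2$
to blocks before $I$, whose links occur from $\tau$ on; and finally the darts
from $I_2$ to later blocks. Their parents run through the neighbors before
$I$ in order of time, with the inner darts mapped to the neighbor at time
$\tau$. They then run through the neighbors after $I$ in reverse order of
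time.
\end{proof}

Thus, the darts of an arc form an ordered forest. Its two roots join the two
blocks of level $L-1$. Every dart of positive level has between one and six
children. The leaves are the darts $p\to q$ of level $0$, and they appear
sorted by the position of $p$.

The next lemma is the key step. It shows that the children of a dart can be
found by reading only four blocks of its level. A \emph{witness} for
$I\to J$ is a set $Q$ that consists of $F$, $I$, $J$, and at most two more
blocks of the same level, and that satisfies $\Lambda_Q(I,J)=\Lambda(I,J)$.
For a root, $F\cup I\cup J$ is a witness, since both intervals contain all
times.

\begin{lemma}\label{le:children}
Suppose we have a dart of level $\ell\ge1$ and a witness $Q$ for it. In
$O(2^\ell\kappa\log^2n)$ time and with $O(1)$ words, we can find its
children, and for each child a witness whose blocks are halves of the blocks
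of $Q$.
\end{lemma}

\begin{proof}
Let $I\to J$ be the dart. By Lemma~\ref{le:links}(ii), the sets $Q$ and $G$
have the same link between $I$ and $J$ at all times in $\Lambda(I,J)$. At the
other times, neither has one. Hence, $\Lambda_Q(I',J')=\Lambda(I',J')$ for
all halves $I'$ of $I$ and $J'$ of $J$. We compute these four intervals with
Lemma~\ref{le:search}. By Lemma~\ref{le:forest}(i), they determine all
children.

If the inner darts of $I$ are children, then also
$\Lambda_Q(I_1,I_2)=\Lambda(I_1,I_2)$. Indeed, the right-hand side consists
of the times before $\tau$, and it is contained in the left-hand side by
Lemma~\ref{le:links}(ii). At time $\tau$, the link of $G$ between $I$ and $J$
skips one half of $I$. It is also a link of $Q$, so this half is dead in $Q$
from $\tau$ on.

Now let $A\to A'$ be any child. By Lemma~\ref{le:links}(ii),
\[
 \Lambda(A,A')=\Lambda_Q(A,A')=\bigcap_H\Lambda_{F\cup A\cup A'\cup H}(A,A'),
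\]
where $H$ ranges over the at most eight halves of blocks of $Q$. We compute
these intervals, and we choose one that starts last and one that ends first.
Their intersection equals the whole intersection. Again by
Lemma~\ref{le:links}(ii), the two corresponding halves complete a witness.
\end{proof}

\begin{lemma}\label{le:leaves}
If the edge of $\NVD(P)$ for $p$ and $q$ meets $\bar\sigma$, then $p\to q$ is
a leaf in exactly one arc. Given a leaf $p\to q$ and a witness, we can find
all flags $(p,q,v)$ with $v\in\bar\sigma$ in $O(\kappa)$ time.
\end{lemma}

\begin{proof}
Parametrize the bisector of $p$ and $q$ by the value of $f_p$. Consider the
part with $f_p\ge t_0$ of the edge for $p$ and $q$ in $\NVD(Q)$. If it is not
empty, it is a subinterval of $[t_0,t^*]$ with critical endpoints.

Suppose that the edge of $\NVD(P)$ meets $\bar\sigma$. By
Lemma~\ref{le:polygon}(i), this interval has positive length for $Q=G$, so it
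contains a time $t$. The corresponding point is a vertex of $K_G(t)$ between
the edges of $p$ and $q$. Since the pivots are alive, $p$ and $q$ form a link
in the unique arc that contains them both.

Now let $p\to q$ be a leaf with witness $Q$. By Fact~\ref{fa:link}, the
intervals for $Q$ and for $G$ contain the same non-empty set of times. As
critical values are separated by times, the two intervals are equal. By
Lemma~\ref{le:polygon}(i), the edge for $p$ and $q$ near $\bar\sigma$ can
therefore be read off $\NVD(Q)$, together with the third sites of its
endpoints. This diagram has at most $11$ points.
\end{proof}

A \emph{query} specifies a site $p$ by its position in the list that belongs
to the cone of $p$. It asks for all flags $(p,q,v)$ with $v\in\bar\sigma$,
grouped by $q$. Two successive queries to the same list span a closed
interval of positions. A sequence of queries has \emph{congestion} $\mu\ge1$
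if every position lies in at most $\mu$ of these intervals.

\begin{theorem}\label{th:square}
Let $\sigma$ be an active square with a guide of length $N$ and access time
$\kappa$. We can answer any sequence of queries with congestion $\mu$,
online, in $O(\mu N\kappa\log^3n)$ total time with $O(1)$ words of workspace.
In particular, all flags with home $\sigma$ can be enumerated in
$O(N\kappa\log^3n)$ time.
\end{theorem}

\begin{proof}
We represent a node of the forest by the witnesses along its path from the
root, listing the source and the target first in each witness. By
Lemma~\ref{le:children}, each of the at most four blocks of a witness is one
of the at most eight halves of the blocks of the previous witness. Hence,
$O(1)$ bits per level suffice. The whole path fits into $O(1)$ words, and it
can be decoded in $O(\log n)$ time.\footnote{Storing only a few bits about a
position and recovering the rest by a scan is a familiar device from
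space-efficient priority queues; see Pagter and Rauhe~\cite{PagterRa98}.}

Join the leaves of the three arcs into a cyclic sequence. It is sorted by the
ring positions of the sources. To step from a leaf to the next or the
previous one, we walk up and down the forest, and we apply
Lemma~\ref{le:children} at each node on the way. During one full round, every
node is handled $O(1)$ times. Thus, the costs of all steps add up to
\[
 \sum_{\ell<L}O(2^{L-\ell})\cdot O(2^\ell\kappa\log^2n)=O(N\kappa\log^3n).
\]

For each of the four lists, we keep a cursor that sits between two
consecutive leaves and stores both of them. One initial round places the
cursors at the beginnings of their lists. To answer a query, we move the
cursor to the place where the leaves with the given source begin, or would
begin. We then pass over these leaves and apply Lemma~\ref{le:leaves} to
each. Except in the first query to a list, the cursor passes only over leaves
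whose sources lie in the interval spanned by the current and the previous
query, and it passes over each of them at most twice. Hence, every step of
the round is computed $O(\mu)$ times.

For the last claim, we query all sites of the ring in order. This sequence
has congestion $2$.
\end{proof}

\section{Sites in Z-Order}\label{sec:z}

Now suppose that $P$ is stored in Z-order. We cannot afford to sort a window
by $x$-coordinate. However, in each vertical strip above $\sigma$, only the
sites close to the lowest one are needed for the upper list. This gives an
implicit guide.

\begin{lemma}\label{le:guide}
Let $\sigma$ be an active square whose window contains $k$ sites. Then
$\sigma$ has a guide of length $O(k)$ and access time $O(\log^2n)$. Given a
site and one of the lists, we can find the position of the site, or detect
that it is absent, in $O(\log^2n)$ time. Any sequence of queries for distinct
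sites in Z-order has congestion $O(\log n)$.
\end{lemma}

\begin{proof}
We describe the upper list; the others are symmetric. It is defined by a tree
that is never stored. Each node other than the root holds $O(1)$ dyadic
squares with a common $x$-range, whose length is the \emph{width} of the
node. The root has one child for each of the $265$ columns of $W(\sigma)$,
from left to right. This child holds the squares of side $r$ in its column of
the window that lie higher than $\sigma$. A node of width at least $2$ has
two children, for the left and the right half of its $x$-range. We split the
squares of the node into quarters, and each child keeps the four lowest
non-empty quarters in its half, or all of them if there are fewer.

The \emph{weight} of a node is the number of sites in its squares. The weight
of the root is the total weight of its children, which is at most $k$. Each
node gets a range of list positions whose length is its weight. The root gets
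the whole list. The children of a node get consecutive ranges at the
beginning of the range of their parent, and the remaining positions are
blank. A node of width $1$ is a leaf, and it fills its range with its sites,
from bottom to top. The resulting list is sorted by $x$. By Fact~\ref{fa:z},
we can descend from a node to a child in $O(\log n)$ time with $O(1)$ words.
A descent guided by a position or by a site thus takes $O(\log^2n)$ time.

We must check that no relevant site $p$ of the upper sector is lost. Take the
center of $\sigma$ as the origin. Then $|p|\ge63r$ and $|p_x|\le5p_y/4$, so
$p_y>39r$. By Fact~\ref{fa:window}, $p$ lies in a square of a child of the
root. Suppose that $p$ is dropped when we form a node of width $w\le r$. Then
four non-empty squares lie below the square of $p$. Hence, there is a site
$q$ with $|p_x-q_x|<w$, $p_y-q_y>3w$, and $q_y\ge r/2$. For every
$c\in\bar\sigma$, we get
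\begin{align*}
 |p-c|^2-|q-c|^2
 &=(p_y-q_y)(p_y+q_y-2c_y)+(p_x-q_x)(p_x+q_x-2c_x)\\
 &>3w(p_y-r/2)-w(5p_y/2+2r)=w(p_y-7r)/2>0 .
\end{align*}
So $p$ is not relevant, a contradiction.

Finally, let $p,p'$ be successive queries to the upper list. We charge this
pair to the lowest node $\gamma$ whose range contains both positions. A leaf
is charged at most three times. If $\gamma$ is not a leaf, then $p$ and $p'$
lie in squares of different children of $\gamma$. These children hold $O(1)$
squares in total, and a sequence in Z-order leaves each dyadic square at most
once. Thus, every node is charged $O(1)$ times. Since each position lies in
the ranges of $O(\log n)$ nodes, the congestion is $O(\log n)$.
\end{proof}

The bound on the congestion is needed for the full diagram. The endpoints of
an edge may have homes that are far apart and of very different sizes. We can
bring them together because both homes can be queried in the same order,
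namely that of the input.

\begin{theorem}\label{th:z}
Let $P$ be a set of $n$ sites in general position, with $O(\log n)$-bit
integer coordinates, stored in Z-order in a read-only array. With $O(1)$
words of workspace, we can deterministically report the combinatorial diagram
in $O(n\log^6n)$ time and the full diagram in $O(n\log^8n)$ time.
\end{theorem}

\begin{proof}
Two dyadic squares are in the same \emph{class} if they have the same side
and if their indices $i$ and $j$ agree modulo $265$. There are $O(\log n)$
classes with a side between $2$ and $U^3$. The windows of a class $\chi$ tile
the plane, so each site $p$ lies in the window of exactly one square
$\sigma_\chi(p)$ of the class. By Fact~\ref{fa:window}, if the home of a flag
$(p,q,v)$ is in $\chi$, then it is $\sigma_\chi(p)$. If a window contains $k$
sites, we can locate them and test whether its square is active in
$O(k+\log n)$ time.

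For the combinatorial diagram, we scan the input once for each class $\chi$.
Whenever $p$ is the first site in the window of $\sigma_\chi(p)$, we test
whether this square is active. If so, we enumerate the flags with this home.
By Theorem~\ref{th:square} and Lemma~\ref{le:guide}, this takes $O(k\log^5n)$
time. The values $k$ in one class add up to $n$, so the total time is
$O(n\log^6n)$.

For the full diagram, we scan the input once for each ordered pair
$(\chi,\chi')$ of classes. While we are at the site $p$, we run two instances
of the algorithm from Theorem~\ref{th:square}, one for
$\sigma=\sigma_\chi(p)$ and one for $\sigma'=\sigma_{\chi'}(p)$. We restart
an instance whenever its square changes. If the square is not active, or if
$p$ is not in its ring, we skip the query and regard the answer as empty. A
window consists of $O(1)$ subarrays, so each square causes $O(1)$ restarts.
The congestion is $O(\log n)$, so querying every site in both instances takes
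$O(n\log^6n)$ time per scan.

We first query $p$ in the instance for $\sigma$. We consider the edges for
$p$ and a site $q>p$, directed with the cell of $p$ on the left, whose tails
have home $\sigma$. If the head lies in $\bar\sigma$, we know both endpoints,
and we report the edge provided that $\chi=\chi'$. Otherwise, we store $q$
and the tail. The boundary of the clipped cell of $p$ is a convex curve, so
it leaves each of the four closed halfplanes that define $\bar\sigma$ at most
once. Hence, we store at most four edges. Next, we query $p$ in the instance
for $\sigma'$. Whenever we see the head of a stored edge and its home is
$\sigma'$, we report this edge. Then we discard the stored edges and move to
the next site.

Each edge is reported exactly once, at the smaller of its two sites and in a
scan that is determined by its endpoints. An edge with an artificial endpoint
is reported as a ray. There are $O(\log^2n)$ scans, which gives the running
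time.
\end{proof}

We have used the input order only through Fact~\ref{fa:z}. Therefore, we
obtain $n\log^{O(1)}n$ time for every order in which the dyadic squares are
contiguous and can be located in polylogarithmic time with $O(1)$ words, such
as the Hilbert order.

\section{A Time-Space Trade-off for Two Coordinate Orders}\label{sec:two}

Suppose now that we have two read-only arrays, one with the sites sorted by
$x$ and one with the sites sorted by $y$. We combine Theorem~\ref{th:square}
with the algorithm of Banyassady~\etal~\cite[Section~4]{BanyassadyEtAl}. For
$k\le n$ sites in arbitrary order, their algorithm reports all Voronoi edges,
with the sites that define their endpoints, in $O(k(k/s+1)\log n)$ time with
$O(s)$ words. It reads its input only through $O(k/s+1)$ sequential scans, of
which $O(1)$ are in progress at any moment. Since a scan can skip unwanted
entries, we get the following.

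\begin{fact}\label{fa:old}
Suppose that $k$ sites of a subarray of length $a$ pass a given constant-time
test. The flags of their Voronoi diagram can be enumerated in
$O(a(k/s+1)\log n)$ time with $O(s)$ words.
\end{fact}

We treat the $O(\log n)$ sides $r$ one after another. Fix $r$, and consider
the grid of dyadic squares of side $r$. The \emph{strip} of a column of the
grid consists of the $265$ columns that have it in the middle. The strip of a
row is defined in the same way. The sites of a strip form a subarray of one
of the two arrays, which we can locate by binary search. The window of a
square is the intersection of the strips of its column and its row. The sizes
of all strips add up to $O(n)$, and we can enumerate the non-empty strips in
$O(n\log n)$ time. We call a column or a row \emph{light} if its strip has at
most $\sqrt{ns}$ sites, and \emph{heavy} otherwise. There are
$O(\sqrt{n/s})$ heavy columns and rows. We find the flags whose homes have
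side $r$ in two phases.

\paragraph{First phase.}
We apply Fact~\ref{fa:old} to the strip of each light column, if it is not
empty, and we keep the flags whose homes are squares of this column. We do
the same for the light rows, but there we keep a flag only if the column of
its home is heavy.

\paragraph{Second phase.}
There remain $O(n/s)$ squares $\sigma$ whose column and row are both heavy.
Let $a_\sigma$ and $b_\sigma$ be the sizes of the two strips, and let
$k_\sigma=|P\cap W(\sigma)|$. We scan the smaller strip to find $k_\sigma$
and to test whether $\sigma$ is active. If it is, we have two ways to find
the flags with home $\sigma$, and we take the one with the smaller time
bound:
\begin{enumerate}
\item The two strips and their reversals form a guide with constant access
time. Thus, Theorem~\ref{th:square} takes $O((a_\sigma+b_\sigma)\log^3n)$
time.
\item We can apply Fact~\ref{fa:old} to the smaller strip, testing for
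membership in $W(\sigma)$. This takes
$O(\min\{a_\sigma,b_\sigma\}(k_\sigma/s+1)\log n)$ time.
\end{enumerate}

\begin{theorem}\label{th:two}
Let $P$ be a set of $n$ sites in general position, with $O(\log n)$-bit
integer coordinates, given in two read-only arrays that are sorted by $x$ and
by $y$. For $1\le s\le n$, we can deterministically report the combinatorial
diagram in $O((n^{3/2}/\sqrt s)\log^3n)$ time with $O(s)$ words of workspace.
\end{theorem}

\begin{proof}
By Fact~\ref{fa:window}, we enumerate exactly the flags of $\NVD(P)$, each of
them once. Fix a side $r$. In the first phase, a strip with $a$ sites costs
$O(a\sqrt{n/s}\log n)$ time, for a total of $O(n\sqrt{n/s}\log n)$. Within
the same bound, we can enumerate the heavy rows once for each heavy column.

In the second phase, we bound the minimum of two numbers by their geometric
mean. This shows that $\sigma$ costs
\[
 O\Bigl(\sqrt{a_\sigma b_\sigma(k_\sigma/s+1)}\,\log^2n\Bigr)
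\]
time. Over the $O(n/s)$ squares of this phase, we have
$\sum_\sigma a_\sigma b_\sigma=O(n^2)$ and
$\sum_\sigma(k_\sigma/s+1)=O(n/s)$. By the Cauchy--Schwarz inequality, the
phase takes $O(n\sqrt{n/s}\log^2n)$ time. We sum over all sides.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use the method of Borodin and Cook~\cite{BorodinCo82}. As in Beame's bound
for finding unique elements~\cite{Beame91}, the source of hardness is that
the output certifies the \emph{absence} of certain input items. An algorithm
now has $S\ge\log n$ bits of memory in total. It may use fresh random bits,
and we charge it only for reading input entries. It writes an edge or a
vertex in one step, naming the sites by their indices or their coordinates.

Let $\Delta$ be a positive integer. The \emph{gadget} $(i,j)$ has the center
$g=(10\Delta i,10\Delta j)$ and two sites $g\pm(0,2\Delta)$, its
\emph{anchors}. It may also contain \emph{blockers}. A blocker is a pair of
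sites $g+(\pm\xi,\zeta)$, with integers $1\le\xi\le\Delta$ and
$0\le\zeta\le\Delta$. A gadget without blockers is \emph{empty}.

In our instances, there are only polynomially many potential sites. We move
each of them, once and for all, by less than $1/10$, so that they are in
general position and have distinct $x$-coordinates and distinct
$y$-coordinates. This can be done greedily on a grid of spacing $n^{-O(1)}$,
since each point has to avoid only polynomially many lines and circles. After
scaling and translating, the coordinates are non-negative integers with
$O(\log n)$ bits.

\begin{lemma}\label{le:gadget}
The anchors of a gadget share a Voronoi edge if and only if the gadget is
empty.
\end{lemma}

\begin{proof}
Let $D$ be the disk with the two anchors as a diameter. If the gadget is
empty, then $D$ contains no other site. Otherwise, a blocker has one site in
each of the two open half-disks of $D$. Every disk with both anchors on its
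boundary contains one of these half-disks.
\end{proof}

\begin{lemma}\label{le:hard}
For each of the following two cases, there is a distribution on inputs with
$n$ sites and a number $H$ of the stated size:
\begin{enumerate}
\item one array sorted by $x$, with $H=\Theta(n)$;
\item two arrays sorted by $x$ and by $y$, with pointers between
corresponding entries, and $H=\Theta(\sqrt n)$.
\end{enumerate}
In both distributions, the anchors have fixed indices, and $\Omega(n)$
gadgets are always empty. Conditioned on the answers to any $H$ adaptive
reads, any $k$ given gadgets are all empty with probability at most
$e^{-k/16}$.
\end{lemma}

\begin{proof}
It suffices to construct instances with at most $n$ and at least $\Omega(n)$
sites, since we can add fixed sites far away.

(i) Let $\Delta$ be even, and take one column of $2\Delta$ gadgets. For
$\xi=1,\dots,\Delta$, put a blocker with offsets $(\pm\xi,0)$ into a gadget
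chosen independently and uniformly at random. There are $6\Delta$ sites, and
at least $\Delta$ gadgets are empty. The indices of all sites are independent
of the random choices, and a read reveals the gadget of at most one blocker.
After $H=\Delta/2$ reads, at least $\Delta/2$ blockers are still independent
and uniform. They all miss $k$ given gadgets with probability at most
$(1-k/(2\Delta))^{\Delta/2}\le e^{-k/4}$.

(ii) Let $\Delta$ be even, and take $2\Delta\times2\Delta$ gadgets. A
\emph{column slot} is a pair $(i,\xi)$ of a column $i$ and a number
$\xi\in\{1,\dots,\Delta\}$. A \emph{row slot} $(j,\zeta)$ is defined
likewise. Choose a uniformly random bijection between the $2\Delta^2$ column
slots and the $2\Delta^2$ row slots. If it matches $(i,\xi)$ with
$(j,\zeta)$, put a blocker with offsets $(\pm\xi,\zeta)$ into the gadget
$(i,j)$. There are $12\Delta^2$ sites, and at least $2\Delta^2$ gadgets are
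empty. The two positions of a blocker in the $x$-order depend only on its
column slot. The pair of its positions in the $y$-order depends only on its
row slot. Hence, a read, including the pointer, reveals at most the partner
of one slot.

After $H=\Delta/2$ reads, the bijection is uniform on the remaining
$M\le2\Delta^2$ slots of each kind, and every column and every row has at
least $\Delta/2$ remaining slots. Requiring $k$ gadgets to be empty thus
forbids at least $k\Delta^2/4$ pairs of remaining slots. Let $A$ be the
$M\times M$ zero-one matrix of the allowed pairs, and let $\varphi_\alpha$ be
the number of zeros in its row $A_\alpha$. Carlen, Lieb, and
Loss~\cite{CarlenLiLo06} proved that the permanent of any $M\times M$ matrix
satisfies $|\per A|\le M!\,M^{-M/2}\prod_\alpha\|A_\alpha\|_2$. Therefore,
the probability in question is at most
\[
 \frac{\per A}{M!}\le\prod_\alpha\Bigl(1-\frac{\varphi_\alpha}{M}\Bigr)^{1/2}
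 \le\exp\Bigl(-\frac{k\Delta^2/4}{2M}\Bigr)\le e^{-k/16}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:lower}
Consider a randomized algorithm with $S\ge\log n$ bits of memory that makes
at most $T$ reads. Suppose that for every set of $n$ sites in general
position with $O(\log n)$-bit integer coordinates, it reports the Delaunay
edges, or the Delaunay triangles, with probability at least $1/2$.
\begin{enumerate}
\item If the input is sorted by $x$, then $TS=\Omega(n^2)$.
\item If the input is given sorted by $x$ and by $y$, even with pointers
between the two arrays, then $TS=\Omega(n^{3/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $T\le n^2$. Draw the input from Lemma~\ref{le:hard}, and
let $E=\Omega(n)$ be a lower bound on the number of empty gadgets. The
algorithm \emph{claims} a gadget when it reports an edge or a triangle that
contains both anchors. By Lemma~\ref{le:gadget}, a successful run claims
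exactly the empty gadgets.

Cut the run into $D=\lceil T/H\rceil$ stages of at most $H$ reads each, and
give each stage its own string of random bits. By averaging, we can fix these
strings so that the success probability remains at least $1/2$. In a
successful run, some stage claims at least $k=\lceil E/D\rceil$ gadgets, all
of them empty. If we run a given stage from a given memory state, its claims
are determined by the answers to its reads. By Lemma~\ref{le:hard}, it claims
at least $k$ gadgets, all of them empty, with probability at most
$e^{-k/16}$. A union bound over the stages and the states gives
$1/2\le D\,2^Se^{-k/16}$. Hence $k=O(S)$, and $D=\Omega(n/S)$.

If $D=1$, only the initial state occurs, and we get $1/2\le e^{-E/16}$. This
is false for large $n$. So $T>H$ and $D\le2T/H$, which gives $TS=\Omega(nH)$.
\end{proof}

\begin{corollary}
Reporting the facets of the convex hull of $n$ points in three dimensions,
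with $O(\log n)$-bit integer coordinates, takes $\Omega(n^2/S)$ time with
$S\ge\log n$ bits of memory, even if the points are stored in Z-order.
\end{corollary}

\begin{proof}
Take an instance from Lemma~\ref{le:hard}(i), and map each site $(x,y)$ to
$(Vx,y,x^2+y^2)$, where $V=2U^2$ is a power of two that exceeds all second
and third coordinates. The $x$-coordinates are distinct, so the $x$-order of
the sites is the Z-order of their images. The lower facets of the convex hull
correspond to the Delaunay triangles. We can compute an image, and recognize
a lower facet by testing any fourth point, in constant time with $O(\log n)$
additional bits. Now apply Theorem~\ref{th:lower}(i).
\end{proof}

\section{Conclusion}

With constant workspace, the time needed for the combinatorial Voronoi
diagram is $n^2$, $n^{3/2}$, or $n$, up to logarithmic factors, according to
whether the sites come in one coordinate order, in two coordinate orders, or
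in Z-order. In the first and the last case, the bounds match up to
logarithmic factors for every amount of workspace. For two coordinate orders,
a gap of about $\sqrt s$ remains between Theorems~\ref{th:two}
and~\ref{th:lower}, and our algorithm does not pair up the endpoints of the
edges.

We have not tried to minimize the powers of $\log n$ in Theorem~\ref{th:z}.
Is $O(n\log n)$ time possible with $O(1)$ words? Several of the logarithmic
factors come from the bit length of the coordinates, through the number of
scales and the numerical searches. A near-linear bound for real coordinates
of unbounded spread would therefore need further ideas. Finally, it would be
interesting to know how much the Z-order helps for Voronoi diagrams of higher
order.

\end{document}
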